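\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Kuperberg's conjectures in low dimensions]{Kuperberg's conjectures on a convex body and its polar in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuperberg conjectured that, among origin-symmetric convex bodies $K$, ellipsoids maximize the mean value $\phi(K)$ of $(x\cdot\xi)^2$ over $K\times K^{\circ}$. Klartag disproved this in high dimensions. We prove the conjecture in the plane, in the stronger form $8\phi(K)\le(|K||K^{\circ}|/\pi^2)^{1/3}$, where the exponent is optimal. We also prove the planar case of a second conjecture of Kuperberg: ellipses maximize the ratio of the centro-affine length to the volume product. In dimension three, we establish the first conjecture for bodies with an irreducible group of symmetries.
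\end{abstract}

\maketitle

\section{Introduction}
The volume product of a convex body and its polar is one of the basic linear invariants of convex geometry. Among origin-symmetric bodies it is largest exactly for ellipsoids, by the Blaschke--Santal\'o inequality. In dimensions two and three it is smallest for cubes, by theorems of Mahler \cite{Ma} and of Iriyeh and Shibata \cite{IS}. It is also tied to symplectic geometry and to the slicing problem, see the survey \cite{FMZ}. At the end of his work on the Mahler conjecture, Kuperberg \cite{Ku} proposed that certain invariants of the pair formed by a body and its polar are maximized by ellipsoids even after division by the volume product. We study two of these conjectures.

Let $\mathcal{K}^n$ be the set of origin-symmetric convex bodies in $\mathbb{R}^n$, and let $\mathcal{K}^n_+$ consist of those with a smooth boundary of positive Gauss curvature $\kappa$. We write $|K|$ for the volume, $B$ for the unit ball, and
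$$K^{\circ}=\{\xi:\ x\cdot \xi\le 1 \mbox{ for all } x\in K\}$$
for the polar body. Set
$$\mu(K):=\frac{|K||K^{\circ}|}{|B|^2},\qquad
\phi(K):=\frac{1}{|K||K^{\circ}|}\int_K\int_{K^{\circ}}(x\cdot\xi)^2\,d\xi\,dx .$$
Both functionals are continuous and $GL(n)$-invariant. In terms of covariance matrices, $\phi(K)=\tr(\Cov(K)\Cov(K^{\circ}))$. The results quoted above say that $\mu\le1$, with equality only for ellipsoids, and that
\begin{equation}\label{e:mahler}
\mu\ge 8/\pi^2\ \mbox{ on }\mathcal{K}^2,\qquad \mu\ge 6/\pi^2\ \mbox{ on }\mathcal{K}^3 .
\end{equation}
Conjecture 5.1 of \cite{Ku} asserts that, for $K\in\mathcal{K}^n$,
\begin{equation}\label{e:conj1}
\phi(K)\le\phi(B)=\frac{n}{(n+2)^2}.
\end{equation}

Kuperberg's other conjecture concerns the manifold $K^+=\{(x,\xi)\in K\times K^{\circ}: x\cdot\xi=1\}$, equipped with the metric $dx\cdot d\xi$. For $K\in\mathcal{K}^n_+$, the volume of $K^+$ is the centro-affine surface area
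$$\Omega(K)=\int_{\partial K}\Big(\frac{\kappa}{h^{n-1}}\Big)^{1/2}d\mathcal{H}^{n-1},$$
where $h$ is the distance from the origin to the tangent hyperplane. The conjecture, stated in \cite[Section 5.2]{Ku}, is that
\begin{equation}\label{e:conj2}
\Omega(K)\le\mu(K)\,\Omega(B).
\end{equation}
The classical inequality of this type has $\mu^{1/2}$ in place of $\mu$, see Lutwak \cite{Lu}.

Inequality (\ref{e:conj1}) is stronger than the Blaschke--Santal\'o inequality, and Ball and Giannopoulos observed that it would bound the isotropic constant, see \cite{Ku}. Alonso-Guti\'errez \cite{AG} verified it for the unit balls of $\ell_p^n$. Kuperberg showed that $B$ is a local maximizer of $\phi$ in the $C^2$ topology, as reported in \cite{Kl}. Klartag \cite{Kl} then found unconditional counterexamples in high dimensions, and raised the question of bodies with the symmetries of the cube. An older conjecture of Ball \cite{Ba}, who settled the unconditional case, is the weaker bound $\phi(K)\le\phi(B)/\mu(K)$. It was recently proved in all dimensions by B\"or\"oczky, Patsalos and Saroglou \cite{BPS}. A different strengthening of the planar Blaschke--Santal\'o inequality is due to B\"or\"oczky and Makai \cite{BM}. As far as we know, neither (\ref{e:conj1}) nor (\ref{e:conj2}) has been proved in any dimension $n\ge2$.

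The difficulty is that the numerator and the denominator of $\phi$ are both maximal at ellipsoids, so two deficits have to be compared. We parametrize $K^+$ by the direction which bisects $x$ and $\xi$. This is a spherical analogue of Minty's parametrization of monotone graphs \cite{Mi}. A body is then described by one function, which changes sign under polarity. In the plane, areas and second moments become integrals of this function and its first derivative, and a linear change of coordinates removes the Fourier modes which obstruct the comparison.

Our results are the following three theorems.
\begin{theorem}\label{t:1}
Every $K\in\mathcal{K}^2$ satisfies
$$\phi(K)\le\frac18\left(\frac{|K||K^{\circ}|}{\pi^2}\right)^{1/3},$$
and the exponent $1/3$ cannot be increased. In particular $\phi(K)\le 1/8$, with equality only for ellipses.
\end{theorem}

\begin{theorem}\label{t:2}
Every $K\in\mathcal{K}^2_+$ satisfies $\Omega(K)\le\frac{2}{\pi}|K||K^{\circ}|$, with equality only for ellipses.
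\end{theorem}

\begin{theorem}\label{t:3}
Let $K\in\mathcal{K}^3$ be invariant under a subgroup of $O(3)$ acting irreducibly on $\mathbb{R}^3$. Then $\phi(K)\le 3/25$, with equality only for balls.
\end{theorem}

The last theorem covers the three-dimensional case of Klartag's question on (\ref{e:conj1}). We do not settle (\ref{e:conj1}) for arbitrary bodies in $\mathcal{K}^3$.

In the second section we introduce the bisector parametrization of a convex curve and express our functionals through it. In the third, we normalize the position of the curve and collect the estimates valid in that position. The fourth and fifth sections contain the proofs of Theorems \ref{t:1} and \ref{t:2}. The sixth section carries the method to $\mathbb{R}^3$.

\section{Bisector parametrization}

Throughout this section $K\in\mathcal{K}^2_+$, and we identify $\mathbb{R}^2$ with $\mathbb{C}$. At a point $x=\rho e^{i\psi}$ of $\partial K$, let $e^{i\theta}$ be the outer normal, with $|\psi-\theta|<\pi/2$. Define
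$$t:=\psi+\theta,\qquad \beta:=\psi-\theta,\qquad w:=\log(\rho h),$$
and note that $h=\rho\cos\beta$. Both $\psi$ and $\theta$ are increasing regular parameters on $\partial K$, hence so is $t$. By central symmetry, $w$ and $\beta$ are $2\pi$-periodic functions of $t$. A prime denotes $d/dt$, and $\av{\,\cdot\,}$ denotes the average over a period. We put
$$p:=w'.$$
The point $h^{-1}e^{i\theta}$ of $\partial K^{\circ}$ has outer normal $e^{i\psi}$, and its tangent line is at distance $1/\rho$ from the origin. Thus polarity keeps $t$ and changes the signs of $w$ and $\beta$.

\begin{lemma}\label{l:basic}
The following relations hold:
\begin{enumerate}
\item $p=\tan\beta$ and $\rho^2=e^w\sqrt{1+p^2}$,
\item $e^{w(t)}=\max_{x\in K}\operatorname{Re}(x^2e^{-it})$,
\item $\sqrt{1+p^2}\le\exp(\max|w|-|w|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $dx$ is orthogonal to $e^{i\theta}$, we have $d\log\rho=\tan\beta\,d\psi$. The same formula for $K^{\circ}$ reads $d\log h=\tan\beta\,d\theta$. Adding them gives $p=\tan\beta$, and $\rho^2\cos\beta=e^w$ completes (1).

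The argument of $xx'$ is $t+\pi/2$. Hence the derivative of $\operatorname{Re}(x^2e^{-it_0})$ along $\partial K$ has the sign of $-\sin(t-t_0)$. The maximum is attained at $t=t_0$ and equals $\rho^2\cos\beta>0$. By homogeneity this proves (2).

At a maximum of $\rho$ we have $\beta=0$, so $\rho^2\le\exp(\max|w|)$ everywhere. By (1), $\sqrt{1+p^2}\le\exp(\max|w|-w)$. Applying this also to $K^{\circ}$ gives (3).
\end{proof}

We will use the notation
$$M(K):=\frac4\pi\int_K x\otimes x\,dx,\qquad \tau:=\arsinh p,\qquad g(p):=p\arsinh p-\sqrt{1+p^2}+1.$$
Then $M(B)$ is the identity matrix. Moreover $g''=(1+p^2)^{-1/2}$, so $0\le g(p)\le p^2/2$.

\begin{lemma}\label{l:formulas}
We have
$$\frac{|K|}{\pi}=\av{e^w(1-g(p))},\qquad \frac{\tr M(K)}{2}=\av{e^{2w}(1-p^2)},\qquad
\frac{\Omega(K)}{2\pi}=\av{\sqrt{1+p^2-\tau'^2}}.$$
\end{lemma}
\begin{proof}
Note that $d\psi=\frac12(1+\beta')dt$ and $d\theta=\frac12(1-\beta')dt$, and that $t$ increases by $4\pi$ along $\partial K$. Also $\sqrt{1+p^2}\,\beta'=\tau'$ and $(1+p^2)\beta'=p'$. In polar coordinates,
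\begin{align*}
|K|/\pi&=\av{\rho^2(1+\beta')}=\av{e^w\big(\sqrt{1+p^2}+\tau'\big)},\\
\tr M(K)/2&=\av{\rho^4(1+\beta')}=\av{e^{2w}(1+p^2+p')}.
\end{align*}
Integration by parts gives the first two formulas. If $\ell$ is the arc length, then $h\,d\ell=\rho^2d\psi$ and $\kappa\,d\ell=d\theta$. Therefore
$$(\kappa/h)^{1/2}d\ell=\tfrac12\sqrt{(1+p^2)(1-\beta'^2)}\,dt,$$
which gives the third.
\end{proof}

\section{Normalized position}

We now use the linear invariance of the problem. Set $y:=\sinh w$. We call $K\in\mathcal{K}^2_+$ \emph{normalized} if
$$\av{y}=\av{ye^{it}}=0 .$$
Such a position is found by a degree argument in the manner of Hersch \cite{He}.

\begin{proposition}\label{p:position}
Every $K\in\mathcal{K}^2_+$ has a normalized image under $GL(2)$.
\end{proposition}
\begin{proof}
For $L\in\mathcal{K}^2_+$ with associated function $w_L$, let $z(L):=\av{e^{w_L}e^{it}}/\av{e^{w_L}}$. By Lemma \ref{l:basic}(2), $z$ is continuous and invariant under dilations. For $\zeta\in\mathbb{C}$, consider the symmetric linear map $S_\zeta x=\zeta\bar x$. The polar of $K_\zeta:=\exp(S_\zeta)K$ is $\exp(-S_\zeta)K^{\circ}$.

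Let $\zeta=Re^{it_0}$ and $R\to\infty$. Uniformly in $t_0$, the body $e^{-R}K_\zeta$ tends to the orthogonal projection of $K$ onto the line $\mathbb{R}e^{it_0/2}$. For this segment, the maximum in Lemma \ref{l:basic}(2) is a positive multiple of $\max(\cos(t-t_0),0)$. Hence $z(K_\zeta)\to\frac\pi4e^{it_0}$, and likewise $z(K_\zeta^{\circ})\to-\frac\pi4e^{it_0}$. The map $\zeta\mapsto z(K_\zeta)-z(K^{\circ}_\zeta)$ thus has winding number one on large circles, so it vanishes at some $\zeta$. Dilate this $K_\zeta$ so that $\av{e^w}=\av{e^{-w}}$. The resulting body is normalized.
\end{proof}

For a normalized body we define
$$V:=\av{y^2},\quad W:=\av{y'^2}-4V,\quad P:=\av{p^2},\quad X:=\av{y^2p^2},\quad Y:=\av{y^4},$$
and
$$\varepsilon:=1-\frac{\tr M(K)+\tr M(K^{\circ})}{4},\qquad \sigma:=\frac{|K|+|K^{\circ}|}{2\pi},\qquad d:=\frac{|K|-|K^{\circ}|}{2\pi}.$$
The Fourier series of $y$ has only frequencies $|k|\ge2$, so $W\ge0$. Note also that $\mu=\sigma^2-d^2$.

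\begin{lemma}\label{l:est}
For a normalized body, the following hold:
\begin{enumerate}
\item $P=4V+W-X$ and $\varepsilon=2V+W+X<0.19$,
\item $y^2\le1.892\,\varepsilon<0.36$,
\item $Y\le\frac54X+\frac14W$,
\item $d^2\le\frac12\varepsilon X$ and $2(1-\sigma)\le\av{2g(p)}+\frac12X-V+\frac14Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
The formula for $P$ follows from $y'^2=(1+y^2)p^2$. By Lemma \ref{l:formulas},
$$1-\varepsilon=\av{(1+2y^2)(1-p^2)}=1-2V-W-X .$$
The Cauchy--Schwarz inequality in polar coordinates gives $\frac12\tr M(K)\ge(|K|/\pi)^2$, and the same holds for $K^{\circ}$. Hence $1-\varepsilon\ge\mu\ge8/\pi^2>0.81$, which proves (1).

The Fourier coefficients of $y$ satisfy $\sum(k^2-2)|\hat y_k|^2=2V+W\le\varepsilon$, and
$$\sum_{|k|\ge2}\frac1{k^2-2}\le1+\frac27+\sum_{k\ge4}\frac{2}{k^2-9/4}=\frac97+\frac23\Big(\frac25+\frac27+\frac29\Big)<1.892 .$$
So (2) follows from the Cauchy--Schwarz inequality.

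For (3), let $q:=y-\arctan y$. Then $y'q'=y^2p^2$, and by (2),
$$q'^2=\frac{y^4p^2}{1+y^2}\le0.27\,y^2p^2,\qquad 4yq\ge\frac43y^4-\frac45y^6\ge1.04\,y^4 .$$
The bilinear form $Q(f_1,f_2)=\av{f_1'f_2'-4f_1f_2}$ is positive semidefinite on functions with frequencies $|k|\ge2$. If $\tilde q$ is the projection of $q$ onto this space, then
$$(X-4\av{yq})^2=Q(y,\tilde q)^2\le Q(y,y)\,Q(\tilde q,\tilde q)\le W\av{q'^2}\le0.27\,WX .$$
Therefore $1.04\,Y\le X+\sqrt{0.27\,WX}\le1.27X+W/4$, which implies (3).

Finally, Lemma \ref{l:formulas} and $\av{y}=0$ give $d=-\av{yg(p)}$. Thus
$$d^2\le\tfrac14\av{|y|p^2}^2\le\tfrac14XP\le\tfrac12\varepsilon X .$$
The same lemma gives $\sigma=\av{\sqrt{1+y^2}\,(1-g(p))}$. The last claim now follows from $g\le p^2/2$ and $y^2-\frac14y^4\le2(\sqrt{1+y^2}-1)\le y^2$.
\end{proof}

\section{Second moments in the plane}

The number $\varepsilon$ controls the traces of $M(K)$ and $M(K^{\circ})$, whereas $\phi$ involves the trace of their product. To pass from one to the other we need the planar case of the directional inequality of B\"or\"oczky, Patsalos and Saroglou \cite{BPS}. We include a proof. It combines Ball's inequality on a quadrant \cite{Ba} with an equipartition, a device used by Lehec \cite{Le}.

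\begin{lemma}[\cite{BPS}]\label{l:ball}
For $K\in\mathcal{K}^2$, both eigenvalues of $M(K)M(K^{\circ})$ are at most $1$.
\end{lemma}
\begin{proof}
The eigenvalues are $GL(2)$-invariant, so we may assume that both matrices are diagonal. Put $I=\int_Kx_1^2\,dx$. It suffices to show that $I\int_{K^{\circ}}\xi_1^2\,d\xi\le(\pi/4)^2$.

Choose $b$ so that the line $x_2=bx_1$ bisects the measure $x_1^2dx$ on $K\cap\{x_1>0\}$. Use the coordinates $u=(x_1,x_2-bx_1)$ on $K$ and $\eta=(\xi_1+b\xi_2,\xi_2)$ on $K^{\circ}$. They preserve area, and $u\cdot\eta=x\cdot\xi$. By symmetry, $\int_{K\cap C}u_1^2\,du=I/4$ for every coordinate quadrant $C$.

If $u\in K\cap C$ and $\eta\in K^{\circ}\cap C$, then $(\sqrt{u_1\eta_1},\sqrt{u_2\eta_2})\in B$. The Pr\'ekopa--Leindler inequality in the variables $\log|u_j|$ and $\log|\eta_j|$ therefore yields
$$\int_{K\cap C}u_1^2\,du\int_{K^{\circ}\cap C}\eta_1^2\,d\eta\le\Big(\int_{B\cap C}x_1^2\,dx\Big)^2=\Big(\frac{\pi}{16}\Big)^2 .$$
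Summing over the quadrants, we get $I\int_{K^{\circ}}(\xi_1+b\xi_2)^2d\xi\le(\pi/4)^2$. Since $\int_{K^{\circ}}\xi_1\xi_2\,d\xi=0$, the claim follows.
\end{proof}

\begin{corollary}\label{c:upper}
A normalized body satisfies $8\phi\mu\le1-2\varepsilon+2\varepsilon^2$.
\end{corollary}
\begin{proof}
Let $m_1,m_2$ be the singular values of $M(K)^{1/2}M(K^{\circ})^{1/2}$. Their squares are the eigenvalues of $M(K)M(K^{\circ})$. Hence $m_j\le1$ and $8\phi\mu=\frac12(m_1^2+m_2^2)$. By the Cauchy--Schwarz inequality for matrices,
$$m_1+m_2\le\sqrt{\tr M(K)\,\tr M(K^{\circ})}\le2-2\varepsilon .$$
As $2\varepsilon<1$, these constraints give $m_1^2+m_2^2\le1+(1-2\varepsilon)^2$.
\end{proof}

Next we bound the volume product from below in terms of the same number.

\begin{proposition}\label{p:lower}
If $K$ is normalized and $\varepsilon\le1/7$, then $\mu\ge1-\frac32\varepsilon+\frac54\varepsilon^2$.
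\end{proposition}
\begin{proof}
By Lemma \ref{l:est}(2), $y^2<0.271$, so $e^{|w|}=|y|+\sqrt{1+y^2}<1.65$. Lemma \ref{l:basic}(3) then gives $p^2<7/4$. By Taylor's formula,
$$\frac{p^2-2g(p)}{p^4}=\int_0^1\frac{2(1-r)r^2\,dr}{\sqrt{1+r^2p^2}\,\big(1+\sqrt{1+r^2p^2}\big)} .$$
This decreases in $p^2$, and its value at $p^2=7/4$ is $0.057\ldots>1/18$. With $F:=\av{p^4}$, we obtain $\av{2g(p)}\le P-F/18$. Parts (1) and (4) of Lemma \ref{l:est} now give
$$2(1-\sigma)\le\frac32\varepsilon-\Delta,\qquad \Delta:=\frac W2+2X-\frac Y4+\frac F{18}.$$

To estimate $F$, apply Jensen's inequality to $p^2+\frac72y^2$ and use $\varepsilon\le1/7$:
\begin{align*}
F+7X+\frac{49}{4}Y&\ge\Big(P+\frac72V\Big)^2=\frac1{16}\big(15\varepsilon-11W-19X\big)^2\\
&\ge\frac{225}{16}\varepsilon^2-\frac{15}{8}\varepsilon(11W+19X)\ge14\varepsilon^2-3W-5.1X .
\end{align*}
Together with Lemma \ref{l:est}(3), this implies
$$\Delta\ge\frac79\varepsilon^2+\frac W3+1.327X-0.931Y\ge\frac79\varepsilon^2+0.16X .$$
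Since $1-\frac34\varepsilon\ge\frac{25}{28}$ and $d^2\le X/14$, we conclude that
$$\mu=\sigma^2-d^2\ge\Big(1-\frac34\varepsilon\Big)^2+\frac{25}{28}\Delta-\frac X{14}\ge1-\frac32\varepsilon+\Big(\frac9{16}+\frac{25}{36}\Big)\varepsilon^2 .$$
The last coefficient exceeds $5/4$.
\end{proof}

We can now prove the first theorem.

\begin{proof}[Proof of Theorem \ref{t:1}]
We must show that $8\phi\mu\le\mu^{4/3}$. By approximation and Proposition \ref{p:position}, we may assume that $K$ is normalized. If $\varepsilon\ge1/7$, then Corollary \ref{c:upper}, the bound $\varepsilon<0.19$ and (\ref{e:mahler}) give
$$8\phi\mu\le\frac{37}{49}<0.7552<\Big(\frac{8}{\pi^2}\Big)^{4/3}\le\mu^{4/3}.$$
If $\varepsilon\le1/7$, apply $(1-r)^{3/4}\le1-\frac34r-\frac3{32}r^2$ with $r=2\varepsilon(1-\varepsilon)$. By Corollary \ref{c:upper} and Proposition \ref{p:lower},
$$(8\phi\mu)^{3/4}\le1-\frac32\varepsilon+\frac32\varepsilon^2-\frac38\varepsilon^2(1-\varepsilon)^2\le1-\frac32\varepsilon+\frac54\varepsilon^2\le\mu .$$
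This proves the inequality on all of $\mathcal{K}^2$. If $\phi(K)=1/8$, it forces $\mu(K)=1$, so $K$ is an ellipse.

To see that the exponent is optimal, take the body with support function $1+\delta\cos4\theta$, for small $\delta$. Then $w=2\delta\cos2t+O(\delta^2)$ in $C^1$. By the fourfold symmetry, $M(K)$ and $M(K^{\circ})$ are scalar matrices. Lemma \ref{l:formulas} gives
$$\mu=1-6\delta^2+O(\delta^3),\qquad 8\phi\mu=1-8\delta^2+O(\delta^3).$$
Hence $\log(8\phi)/\log\mu\to1/3$ as $\delta\to0$.
\end{proof}

The isotropic constant of a planar body is defined by $L_K^4=\det\Cov(K)/|K|^2$, and it is smallest for ellipses. We obtain the following strengthening of the Blaschke--Santal\'o inequality.

\begin{corollary}
Every $K\in\mathcal{K}^2$ satisfies $(L_KL_{K^{\circ}})^3\,|K||K^{\circ}|\le L_B^6\,\pi^2$.
\end{corollary}
\begin{proof}
The arithmetic-geometric mean inequality for the eigenvalues of $\Cov(K)\Cov(K^{\circ})$ gives $8\phi\ge(L_KL_{K^{\circ}}/L_B^2)^2\mu$. Now apply Theorem \ref{t:1}.
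\end{proof}

\section{Centro-affine length}

The formula for $\Omega$ in Lemma \ref{l:formulas} contains one more derivative than the formula for the area. We first bound the corresponding energy from below.

\begin{lemma}\label{l:energy}
A normalized body satisfies $\av{\tau'^2}\ge0.63\,(16V+8W)$.
\end{lemma}
\begin{proof}
If $V=0$, then $W=0$ and there is nothing to prove. Assume $V>0$ and put $r=e^{|w|}$. By Lemma \ref{l:est}(2), $1\le r<1.77$, and by Lemma \ref{l:basic}(3), $\cosh\tau\le1.77/r$. Comparing power series shows that $\sinh\tau/\tau\le(2+\cosh\tau)/3$. Thus, wherever $\tau\ne0$,
$$0<\frac{y'}{\tau}=\cosh w\,\frac{\sinh\tau}{\tau}\le\frac16\Big(r+\frac1r\Big)\Big(2+\frac{1.77}{r}\Big)\le1.257 .$$
In the last step the function of $r$ is convex, so it is enough to check $r=1$ and $r=1.77$. It follows that
$$\frac{4V+W}{1.257}\le\av{\tau y'}=-\av{\tau'y}\le\sqrt{V\av{\tau'^2}} .$$
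Square this, and use $(4V+W)^2\ge V(16V+8W)$ and $1.257^{-2}>0.63$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Both sides are $GL(2)$-invariant, so let $K$ be normalized. By Lemma \ref{l:formulas}, the Cauchy--Schwarz inequality and Lemma \ref{l:energy},
$$\Big(\frac{\Omega(K)}{2\pi}\Big)^2\le1+P-\av{\tau'^2}\le1-6.08V-4W .$$
On the other hand, Lemma \ref{l:est} and $2g(p)\le p^2$ give
$$1-\mu\le2(1-\sigma)+d^2\le3V+W-\frac X2+\frac Y4+\frac X{10}\le3V+\frac{17}{16}W .$$
Hence $\mu^2\ge1-2(1-\mu)\ge1-6V-\frac{17}{8}W$, and so
$$\mu^2-\Big(\frac{\Omega(K)}{2\pi}\Big)^2\ge0.08V .$$
This proves the inequality. Equality forces $w=0$, which means that the normalized body is the unit disc.
\end{proof}

\section{Three-dimensional bodies with irreducible symmetry}

In $\mathbb{R}^3$, integration by parts leaves one second-order term in the moments, and we control it by convexity. In this section $\av{\,\cdot\,}$ denotes the average over $\mathbb{S}^2$, and the auxiliary notation of the planar sections is no longer in force.

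Let $K\in\mathcal{K}^3_+$. For $x\in\partial K$, let $\xi\in\partial K^{\circ}$ be the outer normal vector with $x\cdot\xi=1$, and put $v:=\frac12\log(|x|/|\xi|)$. The vectors $e^{-v}x$ and $e^v\xi$ have equal lengths and scalar product $1$. So we can write
$$x=e^v(cm+z),\qquad \xi=e^{-v}(cm-z),$$
where $m\in\mathbb{S}^2$, $z\perp m$ and $c=\sqrt{1+|z|^2}$. Put $s:=|z|$. Where $z\ne0$, let $(m,e_1,e_2)$ be the positive orthonormal frame with $z=se_1$.

\begin{lemma}\label{l:3param}
The map $x\mapsto m$ is a diffeomorphism from $\partial K$ to $\mathbb{S}^2$. Regarding all quantities as functions of $m$, we have $\nabla v=2cz$. The function $k:=e_2\cdot dz(e_2)$, extended by zero where $z=0$, satisfies $|k|\le c$.
\end{lemma}
\begin{proof}
The relation $\xi\cdot dx=0$ reads $dv=2c\,z\cdot dm$. Together with $x\cdot d\xi=0$, it gives
$$dx\cdot d\xi=c^2|dm|^2+dc^2-|dz|^2+dv^2 .$$
This form is a positive multiple of the second fundamental form, hence positive definite. On the kernel of $dm$ it is nonpositive, because $dv=0$ there and $|dc|\le|dz|$. So $m$ is a local diffeomorphism between $2$-spheres, and therefore a diffeomorphism. Finally, $dv(e_2)=0$ and $|dz(e_2)|^2\ge dc(e_2)^2+k^2$. Evaluating the form on $e_2$ gives $k^2<c^2$.
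\end{proof}

Polarity keeps $m$ and $c$, and changes the signs of $v$, $z$ and $k$. With $\rho_K$ the radial function, we write $A_q:=\av{\rho_K^q}$ and $A_q^{\circ}:=\av{\rho_{K^{\circ}}^q}$.

\begin{lemma}\label{l:3formula}
For $q=3$ and $q=5$, we have $A_q=\av{e^{qv}(1-\alpha_q-k\beta_q)}$, where
\begin{align*}
\alpha_3&=(c-1)(4c^2+4c-2), & \alpha_5&=\tfrac13(c-1)\big(8c(c+1)(c^2+1)-2\big),\\
\beta_3&=(c-1)(4c-2), & \beta_5&=\tfrac13(c-1)\big(8(c-1)(c+1)^2+10\big).
\end{align*}
\end{lemma}
\begin{proof}
On $\{z\ne0\}$ write $s=\sinh\tau$, $dm=\theta^1e_1+\theta^2e_2$ and $\omega=e_2\cdot de_1$. Then
$$d\theta^2=\theta^1\wedge\omega=\frac ks\,\theta^1\wedge\theta^2,\qquad d\omega=-\theta^1\wedge\theta^2,\qquad dv=2sc\,\theta^1 .$$
Put $N=1+2s^2$, $N_3=1$ and $N_5=N$, so that $|x|^2=e^{2v}N$. The diffeomorphism $m\mapsto x/|x|$ preserves orientation, since $x\cdot m>0$. Hence $4\pi A_q$ is the integral of the form
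$$|x|^{q-3}\det\big(x,dx(e_1),dx(e_2)\big)\,\theta^1\wedge\theta^2=e^{qv}N_q\,(N\theta^1+d\tau)\wedge(c\,\theta^2+s\,\omega).$$
The primitives of $N_qc$ and $N_qs$ with respect to $\tau$, vanishing at $\tau=0$, are
$$\Xi_3=s,\quad \Phi_3=c-1,\qquad \Xi_5=s+\tfrac23s^3,\quad \Phi_5=\tfrac13(2c^3-3c+1).$$
The form $\gamma:=e^{qv}(\Xi_q\theta^2+\Phi_q\omega)$ extends smoothly to $\mathbb{S}^2$. Indeed, $s\theta^2=\det(m,z,dm)$ and $s^2\omega=\det(m,z,dz)$, while $\Xi_q/s$ and $\Phi_q/s^2$ are smooth functions of $c$. After subtracting $d\gamma$, the integrand becomes
$$e^{qv}\Big[N_qNc+\Phi_q-2qsc\,\Xi_q+\frac ks\big(N_qNs-\Xi_q-2qsc\,\Phi_q\big)\Big]\theta^1\wedge\theta^2 .$$
Substituting $s^2=c^2-1$ turns the bracket into $1-\alpha_q-k\beta_q$. Almost everywhere on $\{z=0\}$ we have $dz=0$. There $d\gamma=0$ and the original integrand is $e^{qv}$ times the area form, in agreement with the formula.
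\end{proof}

We abbreviate $C_q:=\cosh qv$, $S_q:=\sinh qv$ and $p^2:=|\nabla v|^2=4c^2(c^2-1)$. The proof of Theorem \ref{t:3} rests on the following inequality between real numbers.

\begin{lemma}\label{l:pointwise}
Suppose that $|v|\le0.55$, $1\le c\le1.17$, $|k|\le c$ and $|\delta|\le0.3$. Then
$$\Lambda:=\alpha_5C_5-\alpha_3C_3+k(\beta_5S_5-\beta_3S_3)+\delta(\alpha_3S_3+k\beta_3C_3)\ge p^2\Big(\frac25C_3^2+0.006\Big).$$
\end{lemma}
\begin{proof}
We may assume $\lambda:=c-1>0$. Changing the signs of $v,k,\delta$ together, we may also assume $v\ge0$. The quotients $a_q:=\alpha_q/p^2$ and $b_q:=c\beta_q/p^2$ satisfy
\begin{align*}
\frac{3/4-a_3}{\lambda}&=\frac38+\frac{\lambda(4-3c^2)}{8c^2(c+1)}\in[0.37,0.38], &
\frac{b_3-1/4}{\lambda}&=\frac{2-c}{4c(c+1)}\in\Big[0,\frac18\Big],\\
\frac{a_5-5/4}{\lambda}&=\frac{2\lambda}{3c}+\frac{c^2+2c+2}{12c^2(c+1)}\ge0.16, &
\frac{b_5-5/12}{\lambda}&=\frac23+\frac{3c-2}{12c(c+1)}\in[0,0.72].
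\end{align*}
In particular $b_5\le0.54$.

Since $\Lambda$ is affine in $k$ and in $\delta$ separately, we may take $k=\pm c$ and $\delta=\pm0.3$. The quantity $H:=b_5S_5-(b_3+0.3a_3)S_3$ is nonnegative, because $S_5\ge\frac53S_3$. For $k=c$,
$$\Lambda/p^2\ge a_5C_5-(a_3+0.3b_3)C_3+H,$$
while for $k=-c$, $\delta=0.3$ there is equality with $-H$ in place of $H$. So it suffices to treat $k=-c$.

Put $u=5v\le2.75$, $a=a_3+\delta b_3\in[0,0.83]$ and $b=b_3+\delta a_3\ge0$. We have to bound from below
$$f:=\frac{\Lambda}{p^2}-\frac25C_3^2=a_5\cosh u-b_5\sinh u-a\cosh\frac{3u}5+b\sinh\frac{3u}5-\frac15\cosh\frac{6u}5-\frac15 .$$
For $0\le r\le3.3$ and $0\le u\le2.75$,
$$\frac{r^6}{720}\le\cosh r-1-\frac{r^2}2-\frac{r^4}{24}\le\frac{r^6}{585},\qquad \sinh u\le u+\frac{u^3}6+\frac{u^5}{99}.$$
As the Taylor coefficients are nonnegative, the upper bounds need only be checked at the right endpoints. These inequalities give
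$$f\ge(0.85+0.16\lambda-a)-(b_5-0.6b)u+(0.381-0.18a)u^2+u^2R(u),$$
where
\begin{align*}
R(u)&=0.1-0.09u+0.0303u^2-0.00546u^3+0.00064u^4\\
&=0.1(1-0.45u+0.02u^2)^2+10^{-5}u^2(605-366u+60u^2)\ge0 .
\end{align*}
Inserting the bounds on $a_3$, $b_3$ and $b_5$, we find
\begin{align*}
f&\ge(0.025+0.49\lambda)-(0.132+0.79\lambda)u+0.23u^2 &&\mbox{if }\delta=0.3,\\
f&\ge(0.175+0.53\lambda)-(0.402+0.66\lambda)u+0.259u^2 &&\mbox{if }\delta=-0.3 .
\end{align*}
Both right-hand sides are affine in $\lambda$. For $\lambda=0$ and $\lambda=0.17$, the minima over $u$ exceed $0.006$ and $0.03$ in the first line, and $0.018$ and $0.009$ in the second. Thus $f\ge0.006$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Assume first that $K\in\mathcal{K}^3_+$. By irreducibility, every invariant quadratic form is a multiple of $|x|^2$. So both covariance matrices are scalar, and
$$\mu=A_3A_3^{\circ},\qquad \phi=\frac3{25}\,\frac{A_5A_5^{\circ}}{\mu}.$$
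For the same reason the John ellipsoid of $K$ is a ball, whence $rB\subseteq K\subseteq\sqrt3\,rB$ for some $r>0$. It follows that $r\le e^v\le\sqrt3\,r$ and $2c^2-1=|x||\xi|\le\sqrt3$. Dilate $K$ so that $\av{S_3}=0$. Then $v$ vanishes somewhere, and therefore $|v|<0.55$ and $c<1.17$.

The function $S_3$ is even and invariant, with mean zero. It thus contains no spherical harmonics of degree less than four, and
$$20\av{S_3^2}\le\av{|\nabla S_3|^2}=9\av{p^2C_3^2}.$$
Since $25^j-9^j\le\frac49\,36^j$ for $j\ge1$, comparing power series gives $C_5-C_3\le\frac89S_3^2$. Consequently,
\begin{equation}\label{e:gap}
\av{C_5-C_3}\le\frac25\av{p^2C_3^2}.
\end{equation}

Next we compare $A_3$ with $A_3^{\circ}$. As $\alpha_3\ge c\beta_3$, Lemma \ref{l:3formula} bounds both by $\av{e^{3v}}=\av{e^{-3v}}$. The extreme values of $e^{3v}$ have ratio at most $3\sqrt3$, so Kantorovich's inequality gives
$$\av{e^{3v}}\av{e^{-3v}}\le\frac{(1+3\sqrt3)^2}{12\sqrt3}<1.36^2 .$$
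By (\ref{e:mahler}), both $A_3$ and $A_3^{\circ}$ then lie in $[0.44,1.36]$. Put
$$\sigma=\frac{A_3+A_3^{\circ}}2,\qquad d=\frac{A_3-A_3^{\circ}}2,\qquad \delta=\frac{d}{\sigma+\sqrt\mu}.$$
Then $\sqrt\mu=\sigma-\delta d$ and $|\delta|\le0.46/(2\sqrt\mu)<0.3$.

Lemma \ref{l:3formula} gives $d=-\av{\alpha_3S_3+k\beta_3C_3}$. Using it again, together with Lemma \ref{l:pointwise} and (\ref{e:gap}), we obtain
$$\sqrt\mu-\sqrt{A_5A_5^{\circ}}\ge\sigma-\delta d-\frac{A_5+A_5^{\circ}}2=\av{\Lambda}-\av{C_5-C_3}\ge0.006\av{p^2}.$$
Moreover $\av{e^{\pm3v}}\ge1$ and $e^{3|v|}(\alpha_3+c\beta_3)\le6p^2$. Hence $A_3$, $A_3^{\circ}$ and $\sqrt\mu$ are at least $1-6\av{p^2}$. We arrive at
$$\Big(\frac{25}{3}\,\phi(K)\Big)^{1/2}\le1-\frac1{1000}\Big(\mu(K)^{-1/2}-1\Big).$$

Every body as in the theorem is a limit of bodies in $\mathcal{K}^3_+$ with the same symmetries: convolve its support function with a zonal kernel and add a small ball. The last inequality therefore holds without the smoothness assumption. The Blaschke--Santal\'o inequality now gives $\phi(K)\le3/25$. In the case of equality $K$ is an ellipsoid, and by irreducibility it is a ball.
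\end{proof}

\end{document}
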